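\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}
\title{\bfseries\large Sharp Asymptotics for Dominance Solvability in Random Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi(m,n)$ be the probability that a random $m\times n$ game is solvable by iterated elimination of strictly dominated actions. Alon, Rudov, and Yariv showed that $\pi(m,n)=n^{-\Theta(m)}$ for $m\le n$. We find the exact exponent and the next term. Uniformly over $3\le m\le n$,
\[
\pi(m,n)=n^{-(m-1)}\exp\Big(4\sqrt m\int_0^1e^{ms^2/(2n)}\,ds+O(m^{3/8})\Big).
\]
For every fixed $m\ge3$, the quantity $n^{m-1}\pi(m,n)$ has a finite positive limit. We also show that a solvable game takes $O(\sqrt m)$ rounds of elimination on average.
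\end{abstract}

\noindent\textbf{Keywords:} Random Games, Dominance Solvability, Pareto Maxima

\section{Introduction}
\subsection{Overview}

A game is dominance solvable \citep{Mou} if repeated deletion of strictly dominated actions leaves a single action profile. \citet*{ARY}, henceforth ARY, asked how often this happens when the rankings of two players, with $m\le n$ actions, are drawn uniformly at random. Their main theorem states that
\[
n^{-(m-1)}\le\pi(m,n)\le C_1n^{-C_2m},\qquad \pi(n,n)\le n^{-(1/3-o(1))n},
\]
and their proof gives $C_2=0.01$. For fixed $m$, they obtain $\pi(m,n)=O(n^{-(m-1)/2})$. This is the correct order for $m=2$, a case that they solve exactly.

The lower bound $n^{-(m-1)}$ is the probability that the player with $n$ actions has a dominant one. We show that it has the correct exponent whenever $m\ge3$. More precisely, the ratio of $\pi(m,n)$ to this probability is
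\[
\exp\big(\kappa(m/n)\sqrt m+O(m^{3/8})\big),\qquad\text{where}\quad \kappa(\rho)=4\int_0^1e^{\rho s^2/2}\,ds.
\]
The estimate holds for all relative sizes of the action sets. The coefficient rises from $\kappa(0)=4$ for very imbalanced games to $\kappa(1)=4.7798\ldots$ for square games. The case of two actions turns out to be exceptional: $\pi(2,n)$ has order $n^{-1/2}$, whereas $\pi(3,n)$ has order $n^{-2}$.

The term $\sqrt m$ comes from games in which one column dominates all but about $\sqrt m$ others. Each remaining column is protected by a few rows. A single row removes the protecting rows in stages, and the columns fall as they lose their protection. Counting these games is a scheduling problem. Most of our work goes into showing that all other ways of solving a game affect only the error term.

The same analysis bounds the number of rounds. In simulations of solvable $n\times n$ games with $n\le10$, ARY observed nearly linear growth of its mean. We prove that the mean is $O(\sqrt n)$, so that trend does not persist.

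\subsection{Literature Review}

The closest work is ARY, whose bounds are the best earlier ones known to us. We use two of their ideas. The first is that, in a solvable game, some row dominates another on the set of undominated columns. The second is to stop the elimination early and take a union bound over the graphs that record which action removed which. Stopping after an arbitrarily small fraction of the actions, rather than a third, already makes their argument give $\pi(n,n)=n^{-(1-o(1))n}$. That estimate leaves a factor $e^{o(n\ln n)}$ undetermined.

Other work on random games concerns pure equilibria \citep{Pow}, rationalizability \citep{PT}, and the connectivity of best-response graphs \citep{JSST}.

Undominated columns are the Pareto maxima of a random sample. Their typical number has been studied since \citet{BS}. See \citet{BDHT} for fixed dimension and \citet{IJ} for growing dimension. We need an estimate far in the lower tail that is uniform in the dimension. The logarithmic coordinates in its proof are standard in that literature \citep{Bar,BDHT}.

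Our scheduling condition is the earliest-due-date criterion of \citet{Jac}. For jobs of unit length, it describes the parking functions of \citet{KW}. The reduction of a cascade to independent thresholds resembles the one used for bootstrap percolation by \citet{JLTV}.

\section{The Model}
\subsection{Random Games}

Row has actions $[m]$, called rows, and Column has actions $[n]$, called columns. In the random game $G(m,n)$, their payoffs $r_{ij}$ and $c_{ij}$ are independent and uniform on $[0,1]$. This induces the independent uniform rankings of ARY. Domination always means strict domination by a pure action. In one \emph{round}, both players delete all their dominated actions. Let $I(m,n)$ be the number of rounds conditional on solvability, and let $U$ be the number of undominated columns in the original game.

Throughout,
\[
\pi_0=n^{-(m-1)},\qquad t=\lceil m^{1/3}\rceil,\qquad \gamma=10^{-5}.
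\]
Constants, including implied ones, are absolute unless $m$ is said to be fixed. The positive constants $C$ and $\delta$ may change between occurrences. An event is \emph{negligible} if its probability is $O(\pi_0)$. For a vector $u$, we write $|u|$ for the sum of its coordinates.

\subsection{Elimination Sequences}

The outcome of the elimination does not depend on its order, so we may remove one action at a time. By transitivity, if any original action dominates a surviving action against the opponent's current set, then some surviving action does too. A \emph{block} is a maximal run of removals by one player. By induction, an action removed in the first $k$ blocks is also removed in the first $k$ rounds. Hence the number of rounds is at most the number of blocks in any complete sequence.

For each removed action, we record as its \emph{parent} an action that dominates it at that time. This gives a forest on each player's actions. A ranking \emph{respects} a forest if it puts every parent above its children. At any time, a player's forest is respected by her ranking against each surviving action of the opponent. A forest is \emph{$k$-branched} if it contains two sets of $k$ arcs with no parent in common.

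\begin{lemma}\label{lem:forest}
\begin{enumerate}
\item A uniform ranking respects a forest of $k$ arcs with probability at most $1/k$. It respects a $k$-branched forest with probability at most $1/k^2$.
\item In a forest that is not $k$-branched, one action is the parent in all but fewer than $3k$ arcs.
\end{enumerate}
\end{lemma}

All proofs are in the Appendix.

\section{Motivating Example: One Eliminating Action for Each Player}\label{sec:example}

Fix a column $h$. The \emph{protectors} of another column $j$ are the rows in $N_j=\{i:c_{ij}>c_{ih}\}$. Column $h$ dominates $j$ once these rows are gone. We ask when a single row $x$ can remove all protectors.

Suppose that $N_1,\dots,N_k$ are disjoint, avoid $x$, and have sizes $d_1,\dots,d_k\ge1$. Call columns $1,\dots,k$ \emph{schedulable} if they can be ordered so that, in each column $j$, Row prefers $x$ to every protector of $j$ and of the columns before $j$. With the sets $N_j$ fixed, this event involves only Row's payoffs. Denote its probability by $P(d)$.

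\begin{lemma}\label{lem:deadline}
Let $Y_1,\dots,Y_k$ be independent nonnegative integers with $\Pr(Y_j\ge y)=1/(y+1)$ for $y=0,1,\dots$. Then $P(d)$ is the probability that
\begin{equation}\label{eq:deadline}
\sum_{j:\,Y_j\le y}d_j\le y\qquad\text{for all }y\ge0.
\end{equation}
\end{lemma}

Condition \eqref{eq:deadline} says that jobs with lengths $d_j$ and deadlines $Y_j$ can all be finished on time by one machine. A column with $d$ protectors can be chosen in about $nm^d/d!$ ways, and it multiplies the probability of Column's rankings by about $n^{-d}$. This leads to the sum
\[
Z(M,\rho)=\sum_{k\ge0}\frac1{k!}\sum_{d_1,\dots,d_k\ge1}P(d)\prod_{j=1}^k\frac{M\rho^{d_j-1}}{d_j!},
\]
evaluated at $M=m$ and $\rho=m/n$.

\begin{prop}\label{prop:Z}
For all $M,\rho>0$, we have $Z(M,\rho)\le e^{\kappa(\rho)\sqrt M}$. For $\rho\le1$ and large $M$, the terms with $|d|\le C\sqrt M$ sum to at least $\exp\big(\kappa(\rho)\sqrt M-O(M^{1/3}\ln M)\big)$.
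\end{prop}

The second statement yields our lower bound.

\begin{prop}\label{prop:lower}
For $3\le m\le n$, we have $\pi(m,n)\ge\pi_0\exp\big(\kappa(m/n)\sqrt m-O(m^{1/3}\ln m)\big)$.
\end{prop}

\section{Arbitrary Action Sets: General Analysis}
\subsection{Undominated Actions}

If the game is solvable and $m\ge2$, then some row dominates another on the undominated columns. Therefore,
\begin{equation}\label{eq:first}
\Pr\big(\text{solvable}\mid(c_{ij})\big)\le m^22^{-U}.
\end{equation}
Call a column a \emph{$\Lambda$-hub} if all of Column's payoffs from it are at least $1-\Lambda/n$. The expected number of $\Lambda$-hubs is at most $\Lambda^m\pi_0$. The next result says that $\E[2^{-U}]$ comes mostly from games with a hub, for a value of $\Lambda$ that does not depend on $n$.

\begin{prop}\label{prop:hub}
There is a constant $C$ such that, for all $m\ge3$, $n\ge1$, and $\lambda\ge Cm^\gamma$,
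\[
\E\big[2^{-U};\ \text{there is no $e^\lambda$-hub}\big]\le\pi_0e^{-m\lambda/C}.
\]
\end{prop}

This is the step that fails for $m=2$, where $\E[2^{-U}]$ has order $n^{-1/2}$.

\subsection{Dominance Solvability}

Our main theorem shows that the games of Section~\ref{sec:example} give the first two terms of $\ln\pi(m,n)$.

\begin{theorem}\label{thm:main}
Uniformly over $3\le m\le n$,
\[
\pi(m,n)=n^{-(m-1)}\exp\big(\kappa(m/n)\sqrt m+O(m^{3/8})\big).
\]
In particular, $\pi(n,n)=n^{-n}\exp\big(\kappa(1)\sqrt n+O(n^{3/8})\big)$.
\end{theorem}

When Row's action set is fixed, we obtain an asymptotic equivalent. For $k\in\mathbb Z_{\ge0}^m$, consider a game with $m$ rows, one distinguished column, and $m$ further groups of columns of sizes $k_1,\dots,k_m$. In row $i$, Column ranks group $i$ first, the distinguished column next, and the other columns last. Subject to this, all rankings of both players are uniform and independent. Let $\sigma(k)$ be the probability that this game is solvable.

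\begin{theorem}\label{thm:fixed}
For every fixed $m\ge3$, the series $\alpha_m=\sum_k\sigma(k)$ converges, and $\pi(m,n)\sim\alpha_mn^{-(m-1)}$ as $n\to\infty$. Moreover, $\ln\alpha_m=4\sqrt m+O(m^{3/8})$.
\end{theorem}

\subsection{Conditional Iterations}

The number of rounds is always at most $2m-1$. In a large solvable game, it is typically far smaller.

\begin{theorem}\label{thm:rounds}
There is a constant $C$ such that $\Pr\big(I(m,n)>C\sqrt m\big)\le e^{-\sqrt m}$ for all $3\le m\le n$. Consequently, $\E[I(m,n)]=O(\sqrt m)$.
\end{theorem}

\subsection{Structure of Proofs}

Proposition~\ref{prop:hub} rests on a covering argument. In logarithmic coordinates, a game with few undominated columns gives a cover of a large simplex by the boxes below those columns. We put a measure on the simplex that is unlikely to be covered unless one box contains nearly all of it. This settles the case of bounded $m$.

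For large $m$, we need a stronger column than a hub. The \emph{volume} $v$ of an action is the product of its owner's payoffs from it. If a player has $N$ actions and her opponent has $d$, we call an action of hers a \emph{leader} when
\[
N(1/v-1)\le d^{1.01}.
\]

\begin{prop}\label{prop:leader}
Let $m$ be large and $n\ge m$. Outside a negligible event, a solvable game has the following properties.
\begin{enumerate}
\item If $n\ge m^{1+4\gamma}$, then Column has a leader.
\item If $n<m^{1+4\gamma}$, then deleting some set of fewer than $t$ actions of one player leaves a solvable subgame in which the other player has a leader. The latter player is Column if $n>2m$. The game takes at most $2t$ more rounds than the subgame.
\end{enumerate}
\end{prop}

Given a leader, we follow the elimination until Row's forest branches or few rows remain. Up to that time, one row is responsible for nearly all of Row's removals, so Lemma~\ref{lem:deadline} applies. The columns still present at that time affect only the error term.

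\begin{prop}\label{prop:count}
Let $m$ be large and $n\ge m/2$. The probability that $G(m,n)$ is solvable and Column has a leader is at most
\[
\pi_0\exp\big(\kappa(m/n)\sqrt m+O(m^{3/8})\big).
\]
For a suitable $C$, the event that, in addition, the game takes more than $C\sqrt m$ rounds is negligible.
\end{prop}

\section{Conclusions}

Once both players have at least three actions, solvability is more likely than a dominant column by a factor $e^{\Theta(\sqrt m)}$, however large $n$ is, and we have identified the constant in the exponent. We do not claim that the error $O(m^{3/8})$ or the bound in Theorem~\ref{thm:rounds} is optimal. Our implied constants are large, so the results do not provide numerical estimates for small games.

\section*{Appendix -- Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $g_a$ be the number of children of $a$, and let $h_a\ge1+g_a$ be the size of the subtree rooted at $a$. By the hook formula for forests \citep[Section 5.1.4]{Knu}, a uniform ranking respects the forest with probability $\prod_a1/h_a$. Part 1 follows from $\prod(1+g_a)\ge\sum g_a$, applied to all parents or separately to the two sets of parents.

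For part 2, if some $g_a\ge k$, then fewer than $k$ arcs have another parent. If all $g_a<k$ and there are at least $3k$ arcs, collect parents until they first account for at least $k$ arcs. More than $k$ arcs remain, so the forest is $k$-branched.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deadline}]
For $T\subseteq[k]$, put $d(T)=\sum_{j\in T}d_j$. Call $j\in T$ \emph{ready for $T$} if, in column $j$, row $x$ beats all protectors of the members of $T$. Start with $T_0=[k]$, and obtain $T_{r+1}$ by deleting all columns ready for $T_r$. If this empties the set, the reverse order of deletion is a valid order. Conversely, given a valid order, the last member of any nonempty $T$ is ready for $T$. So the columns are schedulable exactly when the set is emptied.

A prescribed chain $T_0\supsetneq\dots\supsetneq T_R=\emptyset$ occurs exactly when each $j\in T_r\setminus T_{r+1}$ is ready for $T_r$ and, if $r\ge1$, not for $T_{r-1}$. These events are independent across $j$, with probabilities
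\[
\frac1{d(T_r)+1}-\frac1{d(T_{r-1})+1},
\]
where the second term is absent for $r=0$. The probabilities are unchanged if readiness is redefined as $Y_j\ge d(T)$. The modified procedure empties the set exactly when $\max_{j\in T}Y_j\ge d(T)$ for all nonempty $T$. This is \eqref{eq:deadline}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
For real $y>0$, define $z(y)\in(0,1]$ by $Mze^{\rho z}=\min(y^2,Me^\rho)$. Put
\[
\phi(y)=-\ln z(y),\qquad g(y)=M\,\frac{e^{\rho z(y)}-1}{\rho},\qquad p_y=\frac1{(y+1)(y+2)}.
\]
Then $\phi$ is nonincreasing, $g$ is nondecreasing, $g(y)\le\min(y^2,Me^\rho)$, and $\Pr(Y_j=y)=p_y$. Integrating by parts and substituting $y=\sqrt{Mz}\,e^{\rho z/2}$ gives
\begin{equation}\label{eq:integrals}
\int_0^\infty\phi(y)\,dy=\int_0^\infty\frac{g(y)}{y^2}\,dy=\sqrt M\int_0^1z^{-1/2}e^{\rho z/2}\,dz=\frac{\kappa(\rho)\sqrt M}2.
\end{equation}

Under \eqref{eq:deadline}, the jobs occupy disjoint intervals of $[0,\infty)$, and job $j$ ends by time $Y_j$. Hence $\sum_jd_j\phi(Y_j)\le\int\phi$. The indicator of \eqref{eq:deadline} is thus at most $e^{\int\phi}\prod_jz(Y_j)^{d_j}$, with $z(0)=0$. Summing over $k$, $d$, and $Y$,
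\[
\ln Z(M,\rho)\le\int_0^\infty\phi+\sum_{y\ge1}p_yg(y)\le\kappa(\rho)\sqrt M.
\]

For the lower bound, let $y_0=\lceil M^{1/3}\rceil$. Take a Poisson process of jobs $(d,y)$, with $d\ge1$ and $y\ge y_0$ integers, and intensity $\nu(d,y)=M\rho^{d-1}p_yz(y)^d/d!$. Let $|\nu|$ be its total mass, and let $H$ be the sum of $d\phi(y)$ over its jobs. Let $\mathcal E$ be the event that \eqref{eq:deadline} holds and the total length is at most $C\sqrt M$. The restricted sum is at least $e^{|\nu|}\E[e^H;\mathcal E]$.

The total length of the jobs with deadline $y$ has mean $p_y\min(y^2,Me^\rho)\le1$ and variance at most twice its mean. These means sum to $O(\sqrt M)$. By Kolmogorov's maximal inequality, with probability $1-o(1)$ every partial sum is within $y_0-1$ of its mean, and then \eqref{eq:deadline} holds. Thus $\Pr(\mathcal E)=1-o(1)$ for large $C$.

Since $y^2p_y=1-O(1/y)$, comparison with \eqref{eq:integrals} shows that both
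\[
|\nu|=\sum_{y\ge y_0}p_yg(y)\qquad\text{and}\qquad\E H=\sum_{y\ge y_0}p_yy^2\phi(y)
\]
are at least $\kappa(\rho)\sqrt M/2-O(y_0\ln M)$. The variance of $H$ is $O(\sqrt M\ln^2M)$, so $H\ge\E H-y_0$ with probability $1-o(1)$. The bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
As $\pi(m,n)\ge\pi_0$, we may assume that $m$ is large. For a column $h$, consider the following event. The sets $N_j$ are disjoint, avoid row $1$, and have total size at most $C\sqrt m$. The columns with $N_j\ne\emptyset$ are schedulable with $x=1$. Finally, row $1$ beats every protector in column $h$.

On this event the game is solvable. First, $h$ removes the unprotected columns. Then, in the scheduled order, row $1$ removes the protectors of the next column, and $h$ removes that column. Only $h$ is left.

The events for different $h$ are disjoint, because $h$ is Column's best response in more than half the rows. In a given row, no column beats $h$ with probability $1/n$, and exactly one prescribed column does so with probability $1/(n(n-1))$. Writing $(a)_s$ for the falling factorial,
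\[
\pi(m,n)\ge n\sum_k\binom{n-1}k\sum_{|d|\le C\sqrt m}\frac{(m-1)_{|d|}}{\prod_jd_j!}\cdot\frac1{n^m(n-1)^{|d|}}\cdot\frac{P(d)}{|d|+1}.
\]
Here $k\le|d|\le C\sqrt m$, so $(n-1)_k\ge\delta n^k$ and $(m-1)_{|d|}\ge\delta m^{|d|}$. The right side is at least $\delta m^{-1/2}\pi_0$ times the restricted sum in Proposition~\ref{prop:Z}, with $M=m$ and $\rho=m/n$.
\end{proof}

We turn to Proposition~\ref{prop:hub}. Represent column $j$ by the vector $u$ with $u_i=-\ln(1-c_{ij})$. Its coordinates are independent standard exponentials. Let $W$ be the conditional probability, given the game, that a new independent column would be undominated, and put $V=U+nW$. Define
\[
D(u)=\sum_i(\ln n-u_i)_+,
\]
and let $D$ be its minimum over the columns. Since $\E e^{-2(\ln n-u_i)_+}\le2/n$,
\begin{equation}\label{eq:D}
n\Pr\big(D(u)\le y\big)\le2^me^{2y}\pi_0.
\end{equation}
Put $q=\min(m-1,\,2+1/\gamma)$. This is a bounded integer, and $q\ge2$ for $m\ge3$.

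\begin{lemma}\label{lem:cover}
There is a constant $\lambda_0$ such that, if $m\ge3$, $\lambda\ge\lambda_0$, and $K:=\lambda^{q-1/2}\ge m$, then
\[
\Pr(V\le K,\ D>601m\lambda)\le\pi_0e^{-3m\lambda}.
\]
\end{lemma}

\begin{proof}
Take $\lambda_0$ large enough that $2K\le e^\lambda$, and put $\ell=\ln(n/(2K))$. We may assume $\ell\ge600\lambda$, since otherwise the event is empty.

\medskip\noindent\emph{Step 1. A measure that must be covered.}
Suppose $V\le K$. Then every $z\ge0$ with $|z|=\ell$ lies below some undominated column. Otherwise, no point above $z$ would be dominated, which gives $W\ge e^{-\ell}=2K/n$.

For each $i$, fix $Q_i\subseteq[q+1]\setminus\{i\}$ of size $q$. For $i\ne j$, consider the points
\[
z=(\ell-s)\mathbf e_i+0.9s\,\mathbf e_j+0.1s\,\xi,
\]
where $s$ has Lebesgue measure on $[\lambda,4\ell/9]$ and $\xi$ is uniformly distributed on the probability simplex with coordinates $Q_i$. Let $\mu$ be $9/(4m)$ times the sum of the resulting measures over the ordered pairs $(i,j)$. It is supported on $|z|=\ell$ and has mass $(m-1)(\ell-9\lambda/4)$.

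Put $f(u)=\mu\{z:z\le u\}$. Form $\hat u$ by capping all coordinates of $u$ at $\ell$, and replacing by zero those outside $[q+1]$ that are less than $\lambda/2$. For $z$ in the support of $\mu$, the relations $z\le u$ and $z\le\hat u$ are equivalent. Define
\[
h=|\hat u|-\ell,\qquad\Delta=m\ell-|\hat u|,\qquad J=\{i:\hat u_i\ge5\ell/9\}.
\]
Only pairs $(i,j)$ with $i\in J$ contribute to $f$. If $f>0$, then $J\ne\emptyset$ and $h\ge0$.

\medskip\noindent\emph{Step 2. The mass covered by one column.}
We claim that
\begin{align}
f&\le h-\frac{h\Delta}{30m\ell}&&\text{if }f>0,\label{eq:A}\\
h&\ge\delta(\lambda+\ell-\hat u_i)^{1/(2q)}&&\text{if }f>\lambda/K\text{ and }i\in J.\label{eq:B}
\end{align}
In this step, write $u$ for $\hat u$.

Suppose first that $J=\{i\}$. Put $a=\ell-u_i$, so that $\sum_{j\ne i}u_j=h+a$. The relation $z\le u$ forces $a\le s\le a+h$ and $s\le u_j/0.9$. Thus
\[
f\le\frac34\sum_{j\ne i}\min\big(h,(u_j/0.9-a)_+\big).
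\]
If at most one term is positive, the sum is at most $h$. Otherwise, it is at most $(h+a)/0.9-2a\le h/0.9$. So $f\le5h/6$, which implies \eqref{eq:A}.

For fixed $j$ and $s$, the restriction of $u-z$ to $Q_i$ is a constant vector minus $0.1s\xi$. If $z\le u$, this restriction is nonnegative, and its coordinate sum, which does not depend on $\xi$, is at most $h$. The admissible $\xi$ therefore have probability at most $(10h/s)^{q-1}$. Hence $f\le Ch^q/\max(a,\lambda)^{q-1}$. If $f>\lambda/K=\lambda^{3/2-q}$, then $h^q\ge\delta\max(a,\lambda)^{1/2}$, which gives \eqref{eq:B}.

Now suppose $|J|\ge2$. Then $h\ge\ell/9$, which gives \eqref{eq:B}. To prove \eqref{eq:A}, rescale so that $\ell=1$, and put
\[
x_i=\tfrac94\big(u_i-\tfrac59\big)_+,\qquad y_j=\min\big(1,\tfrac52u_j\big).
\]
For the pair $(i,j)$, the admissible $s$ lie in an interval of length $\frac49(x_i+y_j-1)_+\le\frac49x_iy_j$. Also, $h\Delta\le\sum_{i\ne j}u_i(1-u_j)$. It suffices to show that
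\begin{equation}\label{eq:multi}
\frac1m\sum_{i\ne j}\Big(x_iy_j+\frac{u_i(1-u_j)}{30}\Big)\le|u|-1.
\end{equation}
Both sides are affine in each coordinate between consecutive points of $\{0,\frac25,\frac59,1\}$. We may therefore assume that all coordinates lie in this set, with at least two of them at least $\frac59$. Say $k$ coordinates equal $1$ and $p\ge2$ are nonzero. If $k=0$, the left side is at most $|u|/30$, and \eqref{eq:multi} follows from $|u|\ge10/9$. If $k\ge1$, then $\sum_{i\ne j}x_iy_j=k(p-1)$, and
\begin{align*}
|u|-1-\frac{k(p-1)}m&\ge\frac{(k-1)(m-p)}m+\Big(\frac25-\frac1m\Big)(p-k)\\
&\ge\frac{(k-1)(m-p)+(m-1)(p-k)}{15m}=\frac{(p-1)(m-k)}{15m}\ge\frac{p(m-k)}{30m}.
\end{align*}
The second inequality uses $m\ge3$. As $\sum_{i\ne j}u_i(1-u_j)\le p(m-k)$, this proves \eqref{eq:multi}.

\medskip\noindent\emph{Step 3. An exponential moment.}
Let $\mathcal A=\{u:f>\lambda/K,\ \Delta>600m\lambda\}$ and $\theta=1+10\lambda/\ell$. On $\mathcal A$, we have $\theta\le1+\Delta/(60m\ell)$. By \eqref{eq:A} and $h+\Delta=(m-1)\ell$,
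\[
\theta f\le h-\frac{h\Delta}{60m\ell}\le h-\frac{\min(h,\Delta)}{180}.
\]
Let $\nu$ be the law of $\hat u$ weighted by $e^{|\hat u|}$. Since $ne^h=2Ke^{|\hat u|}$,
\begin{equation}\label{eq:moment}
n\E[e^{\theta f};\mathcal A]\le2K\int_{\mathcal A}\big(e^{-\Delta/180}+e^{-h/180}\big)\,d\nu.
\end{equation}
The measure $\nu$ is a product. For a coordinate in $[q+1]$, its factor is Lebesgue measure on $[0,\ell]$ plus a unit atom at $\ell$. For any other coordinate, it is at most Lebesgue measure on $[\lambda/2,\ell]$ plus unit atoms at $0$ and $\ell$. Consequently,
\[
\int_{\mathcal A}e^{-\Delta/180}\,d\nu\le e^{-m\lambda}\int e^{-\Delta/360}\,d\nu\le(362e^{-\lambda})^m.
\]

For $u\in\mathcal A$, choose a pair $(i,j)$ that contributes to $f$. Put $T=[q+1]\cup\{i,j\}$ and $a=\ell-\hat u_i$. The coordinates of $\hat u$ outside $T$ sum to at most $h$, and those in $T\setminus\{i\}$ sum to at most $a+h$. With \eqref{eq:B}, this gives
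\[
\frac h{180}\ge\frac1{360}\sum_{k\notin T}\hat u_k+\delta\Big(\lambda+a+\sum_{k\in T\setminus\{i\}}\hat u_k\Big)^{1/(2q)}.
\]
Since $|T|$ is bounded, integrating and summing over $(i,j)$ yields
\[
\int_{\mathcal A}e^{-h/180}\,d\nu\le Cm^2\big(1+361e^{-\lambda/720}\big)^m\exp\big(-\delta\lambda^{1/(2q)}\big).
\]
As $m\le K\le\lambda^q$, the right side of \eqref{eq:moment} is at most $1$ for large $\lambda_0$.

Let $F$ be the sum of $f$ over the columns in $\mathcal A$. By independence, $\E e^{\theta F}\le(1+1/n)^n\le e$. On the event in the lemma, every column has $\Delta\ge D(u)-m\lambda>600m\lambda$. The undominated columns cover the support of $\mu$, and there are at most $K$ of them. Those outside $\mathcal A$ cover mass at most $\lambda$ in total. Therefore $F\ge(m-1)(\ell-3\lambda)$, and
\[
\theta F\ge(m-1)(\ell+6\lambda)\ge(m-1)(\ln n+5\lambda).
\]
Markov's inequality bounds the probability by $\pi_0e^{1-5(m-1)\lambda}\le\pi_0e^{-3m\lambda}$.
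\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hub}]
Let $\lambda\ge C_0m^\gamma$, with $C_0$ large. By the choice of $q$, we have $\lambda^{q-1/2}\ge10^5m\lambda$. Lemma~\ref{lem:cover} and \eqref{eq:D} give $\Pr(V\le\lambda^{q-1/2})\le\pi_0e^{1203m\lambda}$. Applying this at $\lambda+1,\lambda+2,\dots$,
\[
\E[e^{-V/5};V>\lambda^{q-1/2}]\le\pi_0\sum_{k\ge0}e^{1203m(\lambda+k+1)-20000m(\lambda+k)}\le\pi_0e^{-3m\lambda}.
\]
Together with the lemma, this shows that
\begin{equation}\label{eq:V}
\E[e^{-V/5};D>601m\lambda]\le2\pi_0e^{-3m\lambda}.
\end{equation}

Next, we claim that
\begin{equation}\label{eq:U}
\E[2^{-U};D>602m\lambda]\le\pi_0e^{-2m\lambda}.
\end{equation}
The event is empty unless $n>e^{602\lambda}$, in which case $2^{-n/4}\le n^{-2m}$. Let $n'=\lceil3n/4\rceil$, and use primes for the game on the first $n'$ columns. Given the unordered sample with $U\le n/4$, all undominated columns are among the first $n'$ with probability at least $(2/3)^U$. When they are, $U'=U$ and the last $n-n'$ columns are dominated by the first $n'$. Also, $D'\ge D-m$. The left side of \eqref{eq:U} is thus at most
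\[
2^{-n/4}+\E\big[(3/4)^{U'}(1-W')^{n-n'};D'>601m\lambda\big].
\]
The integrand is at most $e^{-V'/5}$. By \eqref{eq:V}, the expectation is at most $2(4/3)^m\pi_0e^{-3m\lambda}$, which proves \eqref{eq:U}. Combining it with \eqref{eq:D}, we obtain, for every $n\ge1$,
\begin{equation}\label{eq:all}
\E[2^{-U}]\le n^{-(m-1)}e^{1205m\lambda}.
\end{equation}

Finally, put $\Lambda=e^{10^4\lambda}$. We may assume $n>\Lambda$, since otherwise every column is a $\Lambda$-hub. Condition on a column with $D(u)\le602m\lambda$ that is not a $\Lambda$-hub, and choose a row where its payoff is below $1-\Lambda/n$. Consider the columns whose payoff in that row exceeds $1-\Lambda/n$. By Chernoff's bound, there are at least $\Lambda/4$ of them, except with probability $e^{-\Lambda/16}$. No column outside this set dominates one inside it. Given the set, its rankings in the $m$ rows are independent and uniform. By \eqref{eq:all}, the conditional mean of $2^{-U}$ is at most
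\[
e^{-\Lambda/16}+(\Lambda/4)^{-(m-1)}e^{1205m\lambda}\le e^{-2000m\lambda}.
\]
Multiply this by the expected number of such columns, bounded in \eqref{eq:D}, and add \eqref{eq:U}. We get $\E[2^{-U};\text{no $\Lambda$-hub}]\le\pi_0e^{-m\lambda}$. Rescaling $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leader}]
\emph{Part 1.} Put $\Lambda=\exp(m^{2\gamma})$, $K=m^{1+3\gamma}$, and $p=\min(1,\Lambda/n)$. By \eqref{eq:first} and Proposition~\ref{prop:hub}, we may assume that there is a $\Lambda$-hub. We may also assume $U\le K$, since $m^22^{-K}\Lambda^m\le1$. Call a column \emph{high} if its payoff in some row, called a witness, is at least $1-p$. The hub dominates every column that is not high.

Consider the dominated columns, other than the hub, that the hub does not dominate. Take a minimal set of undominated columns that dominates them all. Let $r$ be its size, and let $T$ be this set together with the hub. Minimality gives $r$ disjoint pairs of high columns, avoiding the hub, in each of which one column dominates the other. Let $r_0=\lceil m^{3\gamma}\rceil$. Ignoring the comparisons in witness rows, the probability that $r\ge r_0$ is at most
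\[
\pi_0\Lambda^m\big(m^2\Lambda^22^{2-m}\big)^{r_0}\le\pi_0.
\]
So assume $r<r_0$.

Every column outside $T$ that escapes domination by $T$ is undominated, so at most $K$ escape. For a column of volume $v$, write $w=1-v$. The inequality of \citet{Har} says that increasing events are positively correlated under a product measure. Hence, given the payoffs of a fixed set $T$, each other column independently escapes with probability at least $\prod_{j\in T}w_j$. If this product exceeds $4K/n$, at most $K$ escape with probability at most $e^{-K/4}$. The expected number of sets consisting of a hub and fewer than $r_0$ high columns is at most $\pi_0\Lambda^m(m\Lambda)^{r_0}$. Outside a negligible event, therefore,
\begin{equation}\label{eq:product}
\prod_{j\in T}w_j\le4K/n.
\end{equation}

Suppose there is no leader. Then each $w_j>m^{1.01}/(n+m^{1.01})\ge8K/n$. So the product in \eqref{eq:product} is at most $1/2$ after any one factor is omitted. Since $(1-1/m)^{r_0}>1/2$, at least two members of $T$ have $v\ge1/m$. We count such sets $T$ in expectation, bounding the indicator of \eqref{eq:product} by $(4K/n)^{m-2}\prod_jw_j^{-(m-2)}$. Put $\varepsilon=(1+\ln m)^m/(m-2)!$, and note that $w^{-(m-2)}\le3$ when $v<1/m$.

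For a member other than the hub, the label and the witness contribute $nmp\le m\Lambda$. Let $e^{-B}$ be the product of its other $m-1$ payoffs. Then $B$ has density at most $B^{m-2}/(m-2)!$, and $w\ge B/(1+B)$. If $v\ge1/m$, then $B\le\ln m$. This member thus contributes at most $m\Lambda\varepsilon$ when $v\ge1/m$, and at most $3m\Lambda$ otherwise.

For the hub, $w\le mp$, and $B=-\ln v$ has density at most $B^{m-1}/(m-1)!$. If $v\ge1/m$, then $B\le(1+\ln m)mp$, and the contribution is at most $n(mp)^2\varepsilon$. Otherwise $mp\ge1/2$, and it is at most $3n\le12n(mp)^2$. Since $n(mp)^2\le(m\Lambda)^2/n$, the expected count is at most
\[
\pi_0(4K)^m\varepsilon^2(Cm\Lambda)^{r_0+2}=\pi_0m^{(3\gamma-1+o(1))m}\le\pi_0.
\]

\medskip\noindent\emph{Part 2.} Now $\pi_0\ge m^{-(1+4\gamma)m}$. Remove one action at a time until one player, called \emph{fast}, has lost $\lceil m/10\rceil$ actions. Each player retains at least $0.9m-1$ actions, and there are at most $m^{\gamma m}$ choices for the two surviving sets. Put $t_1=\lceil m/\ln^2m\rceil$. There are $e^{o(m)}$ forests with at most $2t_1$ arcs.

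Apply Lemma~\ref{lem:forest} to subforests. The probability that the fast player's forest is $t_1$-branched is at most $m^{(\gamma-1.8+o(1))m}$. Using $t_1$ arcs of her forest and $t$ of her opponent's, the probability that the opponent has lost at least $t$ actions is at most $m^{(\gamma-0.9-0.3+o(1))m}$. Both events are negligible.

Outside them, the opponent has lost fewer than $t$ actions. Deleting only these from the original game defines our subgame, in which the opponent has $d\ge m-t$ actions. The state at the stopping time arises from the subgame by removing dominated actions, and from the original game by at most $2t$ blocks. This gives the claims on solvability and rounds.

By Lemma~\ref{lem:forest}, one action of the fast player dominates $k=\lceil m/20\rceil$ others in the subgame. Let $v$ be its volume there. Since $\E v^{k/2}\le(k/2)^{-d}$, the probability that such an action exists with $v\le m^{-0.009}$ is at most
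\[
e^{o(m)}\binom nk\E[v^k;v\le m^{-0.009}]\le e^{o(m)}\binom nkm^{-0.009k/2}(k/2)^{-d}\le m^{(\gamma-1.000225+o(1))m}.
\]
This is negligible. If instead $v>m^{-0.009}$, then $n/v\le d^{1.01}$, so the action is a leader. Finally, if Row is fast and $n>2m$, then $d\ge2m-t$. The same count without a restriction on $v$ gives $m^{(\gamma-2+o(1))m}$, which is also negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We take column $n$ as the leader and multiply the resulting bounds by $n$. The variables $\beta_i=-\ln c_{in}$ are independent standard exponentials. For a leader,
\begin{equation}\label{eq:beta}
n|\beta|\le m^{1.01},\qquad e^{|\beta|}\le3m^{0.01}.
\end{equation}
Let $N_j=\{i:c_{ij}>c_{in}\}$. Given $\beta$, the columns $j<n$, each with both players' payoffs, are independent. The set $N_j$ contains each row $i$ independently with probability $1-e^{-\beta_i}\le\beta_i$. We say that a column respects a forest on the rows if Row's ranking in that column does.

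Remove one action at a time, choosing a column whenever possible and breaking ties by a fixed rule. A removed column $j<n$ is \emph{regular} if all of $N_j$ was removed before it, and \emph{irregular} otherwise. The parent of an irregular column beats the leader in some row. Put
\[
a_0=\lceil m^{0.7}\rceil,\qquad\varepsilon_1=3m^{0.01}/t,\qquad\varepsilon_2=12m^{0.01}/t^2.
\]
Let $X_0$ be the first $t$ rows removed, and let $F_0$ be the forest of their arcs.

\medskip\noindent\emph{Step 1. Few columns are irregular.}
We show that it is negligible for $t$ irregular columns to be removed while at least $a_0$ rows remain. Suppose $a\ge a_0$ rows remain when the $t$-th is removed. Call these $t$ columns and their parents \emph{special}. There are at most $2t$ special columns, and each has a protector. Choose one protector for each. Column's rankings in at least $a-2t$ other surviving rows respect a forest of $t$ arcs on the special columns. Summing over labels and protectors costs $n|\beta|$ per special column. Given $\beta$, the expected number of these configurations is therefore at most
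\begin{equation}\label{eq:special}
m^{O(t)}\binom mat^{-(a-2t)}\le m^{O(t)}\Big(\frac{em}{at}\Big)^a.
\end{equation}
For $a\ge m/2$, this is at most $m^{-m/6+o(m)}$. Since \eqref{eq:beta} has probability at most $(m^{1.01}/n)^m/m!=n^{-m}m^{0.01m+o(m)}$, these values of $a$ are negligible.

For $a<m/2$, every nonspecial column $j<n$ either has $N_j\subseteq X_0$ or respects $F_0$. Fix $F_0$, at a cost of $m^{O(t)}$, and put $b=\sum_{i\notin X_0}\beta_i$. Each column meets this condition with probability at most
\[
e^{-b}+b/t\le e^{-(1-\varepsilon_1)b}.
\]
Together, they contribute at most $m^{O(t)}e^{-(1-\varepsilon_1)nb}$. On integrating over \eqref{eq:beta}, each row in $X_0$ gives at most $m^{1.01}/n$, and each other row gives at most $1/((1-\varepsilon_1)n)$. Summing \eqref{eq:special} over $a\ge a_0$, we obtain $n^{-m}\exp(O(m^{0.68})-a_0)$. This is negligible too. We exclude the event of this step from now on.

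\medskip\noindent\emph{Step 2. Classifying the columns.}
Stop when Row's forest first becomes $t$-branched or only $a_0$ rows remain. By Lemma~\ref{lem:forest}, some row $x$ is the parent of all but at most $3t$ of the removed rows. Let $X$ consist of these exceptions and $X_0$. Then $|X|\le4t$, and all of $X$ has been removed. Put $N'_j=N_j\setminus X$. Divide the $L$ columns $j<n$ with $N'_j\ne\emptyset$ into four classes:
\begin{enumerate}
\item the irregular columns removed before the stop, of which there are fewer than $t$;
\item the columns present at the stop;
\item among the regular columns removed before the stop, a maximal family whose sets $N'_j$ are disjoint; let $S$ be the union of these sets;
\item the remaining columns.
\end{enumerate}
Every row in $S$ has parent $x$, so the order of removal shows that class 3 is schedulable with the sets $N'_j$. Each column in class 4 has a protector in $S$, by maximality. It was removed after that protector, hence after all of $X_0$, and so it respects $F_0$.

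If the forest is $t$-branched, each column in class 2 respects a $t$-branched subforest $F_1$ with $2t$ arcs. For a fixed $F_1$ and $k$ fixed columns, this has probability at most $t^{-2k}$.

Otherwise, $x$ dominates all but at most $a=2a_0$ other rows on class 2. Expose $k$ fixed columns in turn. If $x$ has so far beaten $g$ rows in every column, the number of these that beat $x$ in the next column is uniform on $\{0,\dots,g\}$. There are $\binom{a+k}k$ sequences of such numbers with sum at most $a$. The probability is therefore at most
\[
\binom{a+k}k(m-a)^{-k}\le e^{a/t}\Big(\frac{t+1}{m-a}\Big)^k\le e^{2a_0/t}(2/t^2)^k.
\]
The last bound covers both cases.

\medskip\noindent\emph{Step 3. Summing over the classes.}
For $\omega\in\{1,2\}$, we bound the expectation of $\omega^L$ on the event under consideration. Fix $x$, $X$, $F_0$, the reason for stopping, and $F_1$ if it is needed. There are $m^{O(t)}$ choices. Now put $b=\sum_{i\notin X}\beta_i$. For $N\subseteq[m]\setminus X$,
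\[
\Pr(N'_j=N\mid\beta)=e^{-b}\prod_{i\in N}(e^{\beta_i}-1),\qquad\Pr(N'_j\ne\emptyset\mid\beta)\le b.
\]
Take a union bound over the classes and over the sets $N'_j$ of class 3. Once these are fixed, the conditions on different classes involve different columns and are independent. Factor out $e^{-(n-1)b}$. A class of size $k$ then contributes at most $(\omega ne^b)^k/k!$ times the probability of its conditions. Summed over their sizes, classes 1, 2, and 4 contribute at most
\[
m^{O(t)},\qquad\exp\big(2a_0/t+\varepsilon_2nb\big),\qquad\exp\Big(2\varepsilon_1n\sum_{i\in S}\beta_i\Big),
\]
respectively. Class 3, with prescribed sets of sizes $d_1,\dots,d_k$, contributes at most
\[
\frac{(\omega n)^k}{k!}P(d)\prod_{i\in S}(e^{\beta_i}-1).
\]

Now integrate over $\beta$, whose density is at most $e^{-b}$. The integrand is a product over rows. A row in $X$ gives at most $m^{1.01}/n$, by \eqref{eq:beta}. A row outside $X\cup S$ gives at most $1/((1-\varepsilon_2)n)$. With $n'=(1-2\varepsilon_1-\varepsilon_2)n$, a row in $S$ gives at most
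\[
\int_0^\infty(e^y-1)e^{-n'y}\,dy=\frac1{n'(n'-1)}\le\frac{1+\varepsilon_3}{n^2},\qquad\varepsilon_3=m^{-0.3}.
\]
There are at most $\prod_jm^{d_j}/d_j!$ choices of the sets. Each of $t\ln m$, $a_0/t$, and $\varepsilon_2m$ is $O(m^{3/8})$. After multiplying by $n$, the total is at most
\begin{equation}\label{eq:total}
\pi_0e^{O(m^{3/8})}Z\Big(\omega(1+\varepsilon_3)m,\ (1+\varepsilon_3)\frac mn\Big)\le\pi_0\exp\big(\kappa(m/n)\sqrt{\omega m}+O(m^{3/8})\big),
\end{equation}
by Proposition~\ref{prop:Z}. Taking $\omega=1$ proves the first claim.

\medskip\noindent\emph{Step 4. Rounds.}
Consider a block of column removals that follows the removal of a row $i$, and let $j$ be a column in it. Suppose $j$ is neither the leader nor one of the $L$ classified columns, so that $N_j\subseteq X$. If $j$ is irregular, it was removed before the stop, and there are fewer than $t$ such columns. If $j$ is regular, then $i\in N_j\subseteq X$, since otherwise $j$ would have been removed before $i$. There are thus at most $L+5t+2$ column blocks, and at most $2L+O(t)$ rounds. By \eqref{eq:total} with $\omega=2$, the event $L>C\sqrt m$ is negligible for large $C$.
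\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. By \eqref{eq:first} and Proposition~\ref{prop:hub}, with $\lambda=Cm^\gamma$,
\begin{equation}\label{eq:bounded}
\pi(m,n)\le m^2(1+e^{m\lambda})\pi_0.
\end{equation}
This proves the upper bound for bounded $m$. For large $m$ and $n\ge m^{1+4\gamma}$, it follows directly from Propositions~\ref{prop:leader} and~\ref{prop:count}.

For $n<m^{1+4\gamma}$, sum over the $m^{O(t)}$ possible subgames in Proposition~\ref{prop:leader}, and apply Proposition~\ref{prop:count} to each. If $y<t$ rows are deleted, its bound is at most
\[
n^y\pi_0\exp\big(\kappa(m/n)\sqrt m+O(m^{3/8})\big).
\]
If $y<t$ columns are deleted and Row has the leader, then $n\le2m$. Exchanging the players, the bound is at most
\[
m^ym^{-(n-1)}\exp\big(\kappa(n/m)\sqrt n+O(m^{3/8})\big).
\]
Here $m^{-(n-1)}\le(e/m)^{n-m}\pi_0$, while $\kappa(n/m)\sqrt n=\kappa(m/n)\sqrt m+O((n-m)/\sqrt m)$. Both contributions are therefore of the required size.
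\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $m$. Say that a column has \emph{rank vector} $k$ if exactly $k_i$ columns beat it in row $i$, for each $i$. Given that a column is a $\Lambda$-hub, the mean of $|k|$ is at most $m\Lambda$. By \eqref{eq:first} and Proposition~\ref{prop:hub}, the probability that the game is solvable and no column has $|k|\le R$ is at most
\[
\pi_0\big(m^2e^{-m\lambda/C}+me^{(m+1)\lambda}/R\big).
\]
The factor in parentheses can be made arbitrarily small, uniformly in $n$, by choosing $\lambda$ and then $R$.

For fixed $R$, the expected number of pairs of columns that both have $|k|\le R$ is $O(n^{2-2m})=o(\pi_0)$. A given column has rank vector $k$ with probability $n^{-m}$. Conditional on this, the sets of columns that beat it in the different rows are disjoint with probability tending to one. When they are, deleting the columns it dominates leaves exactly the random game that defines $\sigma(k)$. Hence the probability that the game is solvable and some column has $|k|\le R$ is
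\[
\pi_0\Big(\sum_{|k|\le R}\sigma(k)+o(1)\Big).
\]
The partial sums are bounded by \eqref{eq:bounded}, and $\sigma(0)=1$. Letting $R\to\infty$ proves the first claim. The estimate for $\ln\alpha_m$ follows by letting $n\to\infty$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
A complete elimination sequence has at most $2m-1$ blocks, so we may assume that $m$ is large. Repeat the proof of Theorem~\ref{thm:main} using the second claim of Proposition~\ref{prop:count} and the comparison of rounds in Proposition~\ref{prop:leader}. For large $C$, the probability that the game is solvable and takes more than $C\sqrt m$ rounds is at most $\pi_0m^{O(t)}$. Dividing by $\pi(m,n)\ge\pi_0e^{(4-o(1))\sqrt m}$ gives the tail bound. Then $\E[I(m,n)]\le C\sqrt m+2me^{-\sqrt m}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Alon et~al.(2021)Alon, Rudov, and Yariv]{ARY} Alon, N., K. Rudov, and L. Yariv (2021): ``Dominance Solvability in Random Games,'' arXiv:2105.10743.

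\bibitem[Bai et~al.(2005)]{BDHT} Bai, Z.-D., L. Devroye, H.-K. Hwang, and T.-H. Tsai (2005): ``Maxima in Hypercubes,'' \emph{Random Structures \& Algorithms}, 27, 290--309.

\bibitem[Barndorff-Nielsen and Sobel(1966)]{BS} Barndorff-Nielsen, O. and M. Sobel (1966): ``On the Distribution of the Number of Admissible Points in a Vector Random Sample,'' \emph{Theory of Probability and Its Applications}, 11, 249--269.

\bibitem[Baryshnikov(2000)]{Bar} Baryshnikov, Y. (2000): ``Supporting-Points Processes and Some of Their Applications,'' \emph{Probability Theory and Related Fields}, 117, 163--182.

\bibitem[Harris(1960)]{Har} Harris, T. E. (1960): ``A Lower Bound for the Critical Probability in a Certain Percolation Process,'' \emph{Proceedings of the Cambridge Philosophical Society}, 56, 13--20.

\bibitem[Ilienko and Jin(2026)]{IJ} Ilienko, A. and B. Jin (2026): ``Pareto Points in Growing Dimensions,'' arXiv:2603.18698.

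\bibitem[Jackson(1955)]{Jac} Jackson, J. R. (1955): ``Scheduling a Production Line to Minimize Maximum Tardiness,'' Research Report 43, Management Science Research Project, UCLA.

\bibitem[Janson et~al.(2012)]{JLTV} Janson, S., T. {\L}uczak, T. Turova, and T. Vallier (2012): ``Bootstrap Percolation on the Random Graph $G_{n,p}$,'' \emph{Annals of Applied Probability}, 22, 1989--2047.

\bibitem[Johnston et~al.(2026)]{JSST} Johnston, T., M. Savery, A. Scott, and B. Tarbush (2026): ``Game Connectivity and Adaptive Dynamics in Many-Action Games,'' arXiv:2601.05965.

\bibitem[Knuth(1973)]{Knu} Knuth, D. E. (1973): \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}, Addison-Wesley.

\bibitem[Konheim and Weiss(1966)]{KW} Konheim, A. G. and B. Weiss (1966): ``An Occupancy Discipline and Applications,'' \emph{SIAM Journal on Applied Mathematics}, 14, 1266--1274.

\bibitem[Moulin(1979)]{Mou} Moulin, H. (1979): ``Dominance Solvable Voting Schemes,'' \emph{Econometrica}, 47, 1337--1351.

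\bibitem[Pei and Takahashi(2019)]{PT} Pei, T. and S. Takahashi (2019): ``Rationalizable Strategies in Random Games,'' \emph{Games and Economic Behavior}, 118, 110--125.

\bibitem[Powers(1990)]{Pow} Powers, I. Y. (1990): ``Limiting Distributions of the Number of Pure Strategy Nash Equilibria in $N$-Person Games,'' \emph{International Journal of Game Theory}, 19, 277--286.
\end{thebibliography}
\end{document}
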